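\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{exa}[lema]{Example}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

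\begin{document}

\title[Cocycles in positive characteristic]
{Classification of Hopf $2$-cocycles on affine group schemes in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hopf $2$-cocycles on the function algebra of an arbitrary affine
group scheme $G$ of finite type over an algebraically closed field of characteristic
$p>0$; equivalently, the dimension-preserving fiber functors on $\Rep G$. Each of them
comes from a finite subgroup scheme with a nondegenerate cohomology class, deformed by
the exponential of an invariant alternating form on the characters of a torus. These
data are unique up to conjugation. Over $\Fb$ the torus is trivial. More generally, if
a finitely generated Hopf algebra over $\Fb$ is finite over a central Hopf subalgebra,
then all its cocycles come from finite dimensional Hopf quotients.
\end{abstract}

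\maketitle

\section*{Introduction}
Let $\kk$ be an algebraically closed field and $G$ an affine group scheme of finite
type over $\kk$. A Hopf $2$-cocycle on the function algebra $\Oc(G)$ is the same thing
as a tensor structure on the forgetful functor of $\Rep G$, and it deforms $\Oc(G)$
into a cotriangular Hopf algebra. The problem of classifying these cocycles up to gauge
equivalence was solved by Movshev \cite{Mo} for finite groups over $\mathbb C$: they
correspond to subgroups endowed with a nondegenerate cohomology class. The study of
groups of positive dimension was started by Etingof and Gelaki \cite{EG1}. In
characteristic zero, unipotent groups were treated in \cite{EG2} and connected
nilpotent groups in \cite{G2}; see \cite{G3,G4} for recent work on reductive and
solvable groups. The main tool there is the quantization of solutions of the classical
Yang--Baxter equation.

This tool is not available in characteristic $p>0$. In that case, Gelaki \cite{G1}
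extended Movshev's theorem to finite group schemes, and commutative groups are studied
in \cite{EG3}. For a general $G$, every finite subgroup scheme with a nondegenerate
class gives a cocycle \cite[Cor. 4.8]{G1}; the corresponding fiber functors are called
geometrical. To our knowledge, it has remained open which other cocycles exist,
already for $\GL_n$ and for unipotent groups.

In this paper we solve the problem for all $G$ and all $p>0$. By Theorem
\ref{thm:main}, gauge classes of cocycles are in bijection with conjugacy classes of
data $(\Ga,\psi,T,\eta)$. Here $\Ga$ is a finite subgroup scheme with a nondegenerate
class $\psi$, $T$ is a torus, and $\eta$ is a nondegenerate alternating form on the
characters of $T$; the group $\Ga(\kk)$ has to preserve $(T,\eta)$, and $T$ has to
preserve $(\Ga^0,\psi|_{\Ga^0})$. In particular, all cocycles are geometrical if
$\kk=\Fb$ or if $G$ is unipotent, see Corollary \ref{cor:finite}. In Theorem
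\ref{thm:central} we extend the result over $\Fb$ to Hopf algebras that are finite over
a central Hopf subalgebra.

Our construction of the cocycles resembles one of Garc\'ia and Mastnak \cite{GM}. They
exponentiate a bilinear form that is invariant under a group, and compute by a closed
formula the effect of the resulting cocycle on commutation relations. The form can then
be read off from the relations of a given algebra, which is thereby recognized as a
deformation of a simpler one. We work with forms on the characters of a
torus, replacing the exponential series by a homomorphism into $\kk^\times$. This yields
all cocycles supported on a subgroup whose reduced identity component is a torus.

It remains to see that no other supports occur, which is Theorem \ref{thm:support}.
We use the Frobenius twists of a representation twice. Over a finite field, two of them
must have the same $R$-matrix, and this forces the support to be finite. By
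specialization, the deformed Hopf algebra then has a Noetherian form over any field.
If the support were too large, Frobenius twists would give more extensions between
small modules than a Noetherian algebra can have.

Section \ref{sec:prelim} collects the facts we need on Galois objects and supports.
Section \ref{sec:tori} contains the construction by exponentiation and its converse. In
Section \ref{sec:gl} we study cocycles on $\GL_n$ and determine the possible supports.
The classification and its consequences are proved in Section \ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
From now on $\kk$ is algebraically closed of characteristic $p>0$. Group schemes are
affine and of finite type, and need not be reduced; a subgroup is a closed subgroup
scheme. We write $G^0$ for the identity component, $G^0_{\red}$ for its reduced
subgroup, and $\Rep G$ for the category of finite dimensional representations. The
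center of an algebra $B$ is $Z(B)$. Our general references are \cite{J} and \cite{M}.

The torsion subgroup $\Fb^\times$ of $\kk^\times$ is divisible, so it has a complement,
which is a $\Q$-vector space. We fix one, write it additively as $\E$, and denote the
inclusion by
$$\E\to\kk^\times,\qquad a\mapsto e^a .$$
Thus every element of $\kk^\times$ is uniquely of the form $\zeta e^a$ with $\zeta$ a
root of unity. Note that $\E=0$ if and only if $\kk=\Fb$.

\subsection{Cocycles, Galois objects and fiber functors}\label{subsec:galois}
A \emph{cocycle} on a Hopf algebra $A$ is a normalized, convolution invertible map
$\sigma:A\ot A\to\kk$ with
$$(\varepsilon\ot\sigma)*\sigma(\id\ot m)=(\sigma\ot\varepsilon)*\sigma(m\ot\id).$$
It is \emph{gauge equivalent} to the cocycles $(a\ot a)*\sigma*(a^{-1}m)$, where
$a\in A^*$ is invertible and $a(1)=1$. The product $\sigma*m*\sigma^{-1}$ defines a Hopf
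algebra $A^\sigma$, and the product $\sigma*m$ defines a right $A$-Galois object
${}_\sigma A$. In this way gauge classes correspond bijectively to isomorphism classes
of Galois objects that are isomorphic to $A$ as comodules \cite[Ch. 7, 8]{M}. We call
these Galois objects \emph{classical}. If $\dim A<\infty$, all Galois objects are
classical.

A Galois object for $G$ is one for $\Oc(G)$; it is an algebra $B$ with an action of
$G$. By \cite{U}, the rule $F(M)=(M\ot B)^G$, with the tensor structure given by the
product of $B$, identifies Galois objects with \emph{fiber functors}, that is, exact
monoidal functors from $\Rep G$ to vector spaces. The object $B$ is classical if and
only if $F$ preserves dimensions, cf. \cite[\S4]{EG1}.

Every equivariant right $B$-module $N$ is isomorphic to $N^G\ot B$. Hence $0$ and $B$
are the only $G$-stable right ideals. In particular, a Galois object for a finite
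abstract group is semisimple, since its radical is stable. If $G'$ is normal in $G$,
then $B^{G'}$ is a Galois object for $G/G'$.

\subsection{Induced Galois objects}
Inflating a cocycle along a Hopf surjection $A\to\bar A$ corresponds to replacing its
Galois object $C$ by $C\,\square_{\bar A}A$.

\begin{lema}\label{lem:descent}
Let $Z\subseteq A$ be a central right coideal subalgebra such that $A$ is faithfully
flat over $Z$ and $Z^+A$ is a Hopf ideal. Let $B$ be an $A$-Galois object with a
colinear algebra map $Z\to B$ whose image is central. Then $C=B/Z^+B$ is a Galois
object for $\bar A=A/Z^+A$, and $B\simeq C\,\square_{\bar A}A$.
\end{lema}
\begin{proof}
The last isomorphism comes from Takeuchi's equivalence between relative Hopf modules
and $\bar A$-comodules \cite{T}. Reducing the canonical bijection $B\ot B\to B\ot A$
modulo $Z^+$ in both factors gives the canonical map $C\ot C\to C\ot\bar A$, which is
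therefore bijective.
\end{proof}

The lemma applies to $A=\Oc(G)$ and $Z\simeq\Oc(G/K)$ whenever $G/K$ is affine, and
gives $B\simeq\Ind_K^GC$. In this situation
$\Oc(G)\ot_{\Oc(G/K)}\Ind_K^GC\simeq\Oc(G)\ot C$, so that
\begin{equation}\label{eq:center}
Z(\Ind_K^GC)=\Ind_K^GZ(C).
\end{equation}

\begin{obs}\label{rmk:conj}
If $T=K^0_{\red}$ is a torus, then $G/K$ is affine, because $G/T$ is affine and
$G/T\to G/K$ is finite and surjective. If moreover $Z(C)=\kk$, then the center of
$\Ind_K^GC$ is $\Oc(G/K)$ and $C$ is the fiber at the base point. Hence $\Ind_K^GC$
determines the pair $(K,C)$ up to conjugation by $G(\kk)$.
\end{obs}

\subsection{Finite group schemes}
Let $\Ga$ be a finite group scheme, so that $\Ga=\Ga^0\rtimes\Ga(\kk)$. A class
$\psi\in H^2(\Ga,\mathbb G_m)$ is \emph{nondegenerate} if its twisted group algebra is a
matrix algebra $\End W$. Then $W$ is a projective representation
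$\rho:\Ga\to\PGL(W)$ of class $\psi$. By \cite[\S\S4, 6]{G1}, the rule
$\psi\mapsto\End W$ is a bijection from nondegenerate classes to isomorphism classes of
Galois objects for $\Ga$ with center $\kk$.

\begin{lema}\label{lem:finite}
Let $B$ be a Galois object for $G$ which is a finite module over a finitely generated
central subalgebra. Then $B\simeq\Ind_\Ga^G\End W$ for a finite subgroup $\Ga$ with a
nondegenerate class.
\end{lema}
\begin{proof}
The algebra $Z(B)$ is finitely generated and $B$ is finite over it. A nonzero stable
ideal $I$ of $Z(B)$ satisfies $IB=B$, whence $I=Z(B)$ by Nakayama's lemma. So the ideal
of a closed orbit is zero, and $Z(B)=\Oc(G/\Ga)$ for some $\Ga$. By Lemma
\ref{lem:descent}, $B\simeq\Ind_\Ga^GC$ with $C$ a finite dimensional Galois object.
Thus $\Ga$ is finite, and $Z(C)=\kk$ by \eqref{eq:center}.
\end{proof}

\subsection{The support}
Let $\sigma$ be a cocycle on $\Oc(G)$ with fiber functor $F$. The Hopf algebra
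$H=\Oc(G)^\sigma$ is cotriangular, with form $R=\sigma_{21}*\sigma^{-1}$. Through $R$,
every $H$-comodule $F(M)$ is also an $H$-module. The next lemma is due to Gelaki
\cite[\S6]{G1}, \cite[\S3]{G2}, and rests on an argument of Bezrukavnikov
\cite[Prop. 1]{B}. We recall the proof to make clear that it works in characteristic $p$.

\begin{lema}\label{lem:support}
There is a subgroup $K\subseteq G$, called the \emph{support} of $\sigma$, such that
$F$ is isomorphic to the restriction to $K$ followed by a fiber functor $F_K$ with the
following properties.
\begin{enumerate}
\item[$(a)$] $F_K$ identifies $\Rep K$ with a full subcategory of $H$-modules that is
closed under subquotients.
\item[$(b)$] The Galois object $C$ of $F_K$ is classical and $Z(C)=\kk$.
\end{enumerate}
\end{lema}
\begin{proof}
The radical $I$ of $R$ is a Hopf ideal. The finite dimensional $H/I$-comodules form a
symmetric tensor category $\mathcal D$. Since $H$ has dense image in $(H/I)^*$, this is
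the category of subquotients of the $H$-modules $F(M)$. Let $P$ be a simple quotient of
the commutative algebra $F(\Oc(G))$ in the ind-completion of $\mathcal D$. Each
$F(M)\ot P$ is a free $P$-module, and $P$ is a simple $P$-module. So $N\ot P$ is free
for all $N\in\mathcal D$, and $N\mapsto\Hom(\mathbf 1,N\ot P)$ is a symmetric fiber
functor over a field. As $\mathcal D$ is finitely generated and $\kk$ is algebraically
closed, $\mathcal D\simeq\Rep K$ by \cite{D}, and $\Rep G\to\mathcal D$ is the restriction
to a subgroup. This proves $(a)$.

If $v\in(M\ot Z(C))^K$, then $H$ acts on $v$ by the counit, so $v\in M^K\ot1$ by $(a)$.
Hence $Z(C)=\kk$. Next, the composition factors of the $\GL(M)$-module $M^{\ot d}$ have
dimension bounded by a polynomial in $d$, and $F_K$ kills none of them. Letting
$d\to\infty$ we get $\dim F_K(M)\ge\dim M$ for all $M\in\Rep K$. Equality holds for
restrictions of $G$-modules, hence for their subquotients, that is, for all $M$.
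\end{proof}

\section{Cocycles from invariant forms on tori}\label{sec:tori}
In this section $K$ is a group scheme such that $T=K^0_{\red}$ is a torus, and $B$ is a
classical Galois object for $K$ with fiber functor $F$. The finite group $\pi=K/K^0$
acts on the character group $X(T)$ and on $X=X(T)\ot\Q$.

\subsection{Frames and gradings}
The quotient of $K$ by a sufficiently large Frobenius kernel is smooth, and its identity
component is a torus isogenous to $T$. The characters of that torus form a $\pi$-stable
subgroup $L_0$ of finite index in $X(T)$, and we regard them as characters of $K^0$. By a
\emph{lattice} we mean a subgroup $L=mL_0$ with $m\ge1$.

For $\mu\in L_0$, let $B_\mu$ be the subspace on which $K^0$ acts by $\mu$. Then
$B_0=B^{K^0}$ is a Galois object for $\pi$, hence semisimple. Let $e_1,\dots,e_s$ be its
primitive central idempotents. Induction identifies $\Rep K^0$ with the category of
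$\Oc(\pi)$-modules in $\Rep K$. Applying $F$, we see that
$$F^0(M)=(M\ot B)^{K^0}$$
is a monoidal functor from $\Rep K^0$ to $B_0$-bimodules.

In particular the bimodules $B_\mu$ are invertible. The Picard group of $B_0$ over $\kk$
is finite, so there is a lattice $L$ such that, for all $\mu\in L$, we have
$B_\mu=B_0z_\mu$ with $z_\mu$ a unit commuting with $B_0$. We call $(z_\mu)_{\mu\in L}$ a
\emph{frame}. Each $z_\mu$ is unique up to $Z(B_0)^\times$. The $T$-weight spaces of
$B\simeq\Oc(K)$ are finite dimensional. Adding up those whose weights lie in a set of
representatives of $X(T)/L$, we get a subspace $U$ with
\begin{equation}\label{eq:U}
B=\bigoplus_{\mu\in L}z_\mu U,\qquad \dim U<\infty .
\end{equation}

We say that $B$ is \emph{indecomposable} if its only central idempotents are $0$ and $1$.

\begin{lema}\label{lem:inner}
Assume that $B$ is indecomposable. Then $e_iBe_j\neq0$ for all $i,j$. Suppose moreover
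that $B$ has an algebra grading by a $\Q$-vector space $\Xi$, with finitely many nonzero
components, all $K^0$-stable, and with $B_0$ in degree $0$. Then there are unique
$c_1,\dots,c_s\in\Xi$ with sum $0$ such that $e_iBe_j$ is homogeneous of degree $c_i-c_j$.
\end{lema}
\begin{proof}
Let $S_{ij}$ be the set of degrees that occur in $e_iBe_j$; for the first claim use the
trivial grading. These are the degrees that occur in $e_iF^0(M)e_j$ for some $M$. A tensor
product of nonzero modules over the simple algebra $e_jB_0$ is nonzero, and $F^0$ is
monoidal. Hence $S_{ij}+S_{jl}\subseteq S_{il}$. Since $F^0(M^*)$ is dual to $F^0(M)$, the
set $S_{ji}$ is nonempty if $S_{ij}$ is. Thus $S_{ij}\ne\emptyset$ defines an equivalence
relation. The sum of the $e_i$ in one class is central in $B$, so there is only one class.

The finite set $S_{ii}$ is closed under addition, hence equals $\{0\}$. It follows that
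each $S_{ij}$ has a single element $s_{ij}$ and that $s_{ij}+s_{jl}=s_{il}$. Take
$c_i=\frac1s\sum_js_{ij}$.
\end{proof}

If $\pi$ acts on $\Xi$ and $K(\kk)$ permutes the components accordingly, then the map
$e_i\mapsto c_i$ is $\pi$-equivariant, by uniqueness.

\subsection{Exponentiating an invariant form}

\begin{definition}
A \emph{toral grading} is an algebra grading $B=\bigoplus_{\chi\in X}B^\chi$ by
$K^0$-submodules such that $gB^\chi=B^{g\chi}$ for $g\in K(\kk)$, and
$B_\mu\subseteq B^\mu$ for all $\mu$ in some lattice.
\end{definition}

Given a toral grading and a $\pi$-invariant alternating bilinear form
$\eta:X\times X\to\E$, let $B(\eta)$ be the $K$-module $B$ with the associative product
$$x\cdot_\eta y=e^{\eta(\chi,\chi')}xy,\qquad x\in B^\chi,\ y\in B^{\chi'}.$$
If $x$ and $y$ commute in $B$, then
\begin{equation}\label{eq:comm}
x\cdot_\eta y=e^{2\eta(\chi,\chi')}\,y\cdot_\eta x .
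\end{equation}
We say that two gradings \emph{commute} if $B$ is the sum of the intersections of their
components.

\begin{lema}\label{lem:deform}
$(a)$ $B(\eta)$ is a classical Galois object for $K$, with the same toral grading.

$(b)$ If $B$ is indecomposable, two commuting toral gradings give isomorphic Galois
objects $B(\eta)$.
\end{lema}
\begin{proof}
$(a)$ Both $K^0$ and $K(\kk)$ respect the new product, the latter because $\eta$ is
invariant. Hence so does $K$. Multiplication by $B_0$ is unchanged. The new
multiplication map
$$F^0(M)\ot_{B_0}F^0(N)\to F^0(M\ot N)$$
differs from the old one by a nonzero scalar on each bihomogeneous component of the
source, so it is bijective. For $M,N\in\Rep K$ it is $\pi$-equivariant, and
$F^0(M)=F(M)\ot B_0$ because $B_0$ is a Galois object for $\pi$. Taking invariants, we
see that the new map $F(M)\ot F(N)\to F(M\ot N)$ is bijective. So $B(\eta)$ defines a
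fiber functor, which preserves dimensions.

$(b)$ The difference of the two degrees is a grading that vanishes on $B_\mu$ for $\mu$
in a lattice. It has finitely many nonzero components by \eqref{eq:U}. By Lemma
\ref{lem:inner}, an element of $e_iBe_j$ of first degree $\chi$ has second degree
$\chi+c_i-c_j$. Put $f(i,\chi,j)=\eta(\chi,c_i+c_j)+\eta(c_i,c_j)$. Then
\begin{multline*}
\eta(\chi+c_i-c_j,\chi'+c_j-c_l)-\eta(\chi,\chi')\\
=f(i,\chi,j)+f(j,\chi',l)-f(i,\chi+\chi',l).
\end{multline*}
So multiplication by $e^{f(i,\chi,j)}$ on $e_iB^\chi e_j$ is an isomorphism between the
two algebras. It is $K$-equivariant because $f$ is $\pi$-invariant.
\end{proof}

\subsection{The Galois object of a datum}

\begin{definition}\label{def:datum}
A \emph{datum} in a group scheme $G$ is a collection $(\Ga,\psi,T,\eta)$, where
\begin{enumerate}
\item[(i)] $\Ga\subseteq G$ is a finite subgroup and $\psi\in H^2(\Ga,\mathbb G_m)$ is
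nondegenerate;
\item[(ii)] $T\subseteq G$ is a torus and $\eta:X(T)\times X(T)\to\E$ is an alternating
bilinear form, nondegenerate in the sense that $\eta(\mu,-)=0$ only for $\mu=0$;
\item[(iii)] $\Ga(\kk)$ normalizes $T$ and fixes $\eta$;
\item[(iv)] $T$ normalizes $\Ga^0$, and $T(\kk)$ fixes the class $\psi|_{\Ga^0}$.
\end{enumerate}
\end{definition}

Fix a datum and let $K=\Ga T$ be the image of $\Ga^0\rtimes T\Ga(\kk)$ in $G$. Then
$K^0=\Ga^0T$, $K^0_{\red}=T$, and $\eta$ is $\pi$-invariant. The subgroup
$\Ga_1=\Ga\cap K^0=\Ga^0\rtimes(\Ga(\kk)\cap T)$ is normalized by $T$. Put
$$B=\Ind_\Ga^K\End W=\{f:K^0\to\End W\mid f(x\gamma)=\gamma^{-1}\cdot f(x)
\text{ for }\gamma\in\Ga_1\}.$$
Here $K^0$ acts by left translation, and $\gamma\in\Ga(\kk)$ acts by
$(\gamma f)(x)=\gamma\cdot f(\gamma^{-1}x\gamma)$. The center of $B$ is
$\Oc(K^0/\Ga_1)$, so $B$ is indecomposable. We now construct a toral grading on it.

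Let $\mathcal N$ be the reduced identity component of the group of pairs
$(t,a)\in T\times\PGL(W)$ such that
\begin{equation}\label{eq:pairs}
a\rho(\gamma)a^{-1}=\rho(t\gamma t^{-1})\qquad\text{for }\gamma\in\Ga^0 .
\end{equation}
The algebra $\End W$ is a free module over the twisted group algebra of $\Ga^0$. So a
direct sum of copies of $W$ is free, and by the Krull--Schmidt theorem $\rho|_{\Ga^0}$ is
determined by this property, its dimension and its class. By (iv), the map
$\mathcal N\to T$ is therefore surjective.

The reduced identity component of its kernel is $E^\times/\kk^\times$, where
$E=(\End W)^{\Ga^0}$. The algebra $E$ is semisimple, being a Galois object for
$\Ga(\kk)$. Hence $\mathcal N$ is reductive and its maximal central torus maps onto $T$.
The finite group $\Ga(\kk)$ acts on $\mathcal N$ by conjugation. By Maschke's theorem over
$\Q$, we may choose a $\Ga(\kk)$-stable central torus $T'\subseteq\mathcal N$ such that
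$T'\to T$ is an isogeny.

Since $T'$ centralizes $E^\times/\kk^\times$, all units of $E$ are eigenvectors for $T'$,
and so $T'$ acts trivially on $E$. The group $\Ga(\kk)\cap T$ acts trivially on $T$, hence
on $T'$. So \eqref{eq:pairs} holds for all $(t,a)\in T'$ and $\gamma\in\Ga_1$, and $T'$
acts on $B$ by
$$((t,a)f)(x)=a\cdot f(xt).$$
This action commutes with $K^0$ and is compatible with $\Ga(\kk)$. Let $B^\chi$ be the
subspace of weight $-\chi$. If $\mu$ is trivial on $\Ga_1$, as happens for all $\mu$ in
some lattice, then $B_\mu=\mu^{-1}\cdot(\End W)^{\Ga_1}\subseteq B^\mu$. So this is a toral
grading, and we define
$$B(\Ga,\psi,T,\eta)=B(\eta).$$
Two choices of $T'$ give commuting gradings. By Lemma \ref{lem:deform}, the result is a
classical Galois object for $K$ that depends only on the datum, up to isomorphism.

\begin{lema}\label{lem:unique}
The center of $B(\Ga,\psi,T,\eta)$ is $\kk$. Two data with the same group $K$ and
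isomorphic Galois objects are conjugate under $K(\kk)$.
\end{lema}
\begin{proof}
The functions $z_\mu=\mu^{-1}$, for $\mu$ in a suitable lattice, are central in $B$ and
form a frame of $B(\eta)$. By \eqref{eq:comm}, conjugation by $z_\mu$ in $B(\eta)$ acts on
$B^\chi$ by $e^{2\eta(\mu,\chi)}$. As $\eta$ is nondegenerate, the $B^\chi$ are the joint
eigenspaces of these conjugations. A central element of $B(\eta)$ thus has degree $0$ and
is central in $B$. It then lies in $\Oc(K^0/\Ga_1T)=\kk$.

Now take two data as in the statement and identify their Galois objects. Both tori equal
$K^0_{\red}$. The forms agree, because $e^{2\eta(\mu,\nu)}$ is the commutator of $z_\mu$
and $z_\nu$ in any frame. For $\mu$ in some lattice, $z_\mu$ is homogeneous for the second
toral grading, so conjugation by $z_\mu$ preserves that grading. Hence the two gradings
commute. Deforming by $-\eta$ and using Lemma \ref{lem:deform}$(b)$, we get
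$\Ind_\Ga^K\End W\simeq\Ind_{\Ga'}^K\End W'$. By Remark \ref{rmk:conj}, the pairs
$(\Ga,\psi)$ and $(\Ga',\psi')$ are conjugate under $K(\kk)$, and this group preserves
$(T,\eta)$.
\end{proof}

\begin{exa}
Let a torus $T$ act on $\Ga=\alpha_p\times\alpha_p$ with nonzero opposite weights. On
$\Oc(\Ga)=\kk[x,y]/(x^p,y^p)$ the form $\partial_x\ot\partial_y$ is $T$-invariant. Its
truncated exponential $\sum_{i<p}(\partial_x\ot\partial_y)^i/i!$ is a cocycle, analogous
to those of \cite{GM}. The Galois object is given by $xy-yx=1$ and $x^p=y^p=0$, so it is
a matrix algebra and defines a nondegenerate class $\psi$. For each nondegenerate $\eta$
we obtain a datum in $K=\Ga\rtimes T$. Here $T$ is not normal in $K$, and the grading by
$T$-weights is not $K^0$-stable. This is why toral gradings are needed.
\end{exa}

\subsection{Undoing the deformation}
We return to an arbitrary $K$ and $B$ as at the beginning of the section. We first read
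the form off the commutation relations of a frame.

\begin{lema}\label{lem:read}
Assume $Z(B)=\kk$. There are a toral grading, a frame and a nondegenerate
$\pi$-invariant alternating form $\eta:X\times X\to\E$ such that
\begin{equation}\label{eq:read}
z_\mu x=e^{2\eta(\mu,\chi)}xz_\mu\qquad\text{for all }\mu\in L,\ x\in B^\chi .
\end{equation}
\end{lema}
\begin{proof}
Start with any frame; we shall shrink $L$ several times. The commutator
$z_\mu z_\nu z_\mu^{-1}z_\nu^{-1}=\sum_ib_i(\mu,\nu)e_i$ lies in $Z(B_0)^\times$. It is an
alternating bicharacter and does not depend on the frame. By Lemma \ref{lem:inner}, each
$e_iBe_j$ has a nonzero $T$-weight space. This finite dimensional space is stable under
$\Ad z_\mu$ and $\Ad z_\nu$, and their commutator acts on it by the scalar
$b_i(\mu,\nu)/b_j(\mu,\nu)$. Taking determinants, this scalar is a root of unity. After
shrinking $L$ we thus have $b_i=e^{2\eta}$ for all $i$, with an alternating form $\eta$.
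It is uniquely determined by $B$, hence $\pi$-invariant.

The units in $\bigcup_{\mu\in L}B_\mu$ that commute with $B_0$ now form, modulo scalars,
an abelian group with a $\pi$-equivariant surjection onto $L$. Choose a homomorphic
section. The product of its $\pi$-conjugates gives an equivariant section over $|\pi|L$.
So we may assume that $\mu\mapsto\Ad z_\mu$ is an action of $L$ on $B$ with
$g(\Ad z_\mu)g^{-1}=\Ad z_{g\mu}$ for $g\in K(\kk)$. It commutes with $K^0$.

Unipotent operators on $U$ have finite order, since $p>0$. By \eqref{eq:U}, after
shrinking $L$ again the action on $B$ is diagonalizable with eigenvalues in $e^{\E}$. It
therefore defines a grading by $\Xi=\Hom(X,\E)$, in which $x$ has degree $\xi$ if
$z_\mu xz_\mu^{-1}=e^{\xi(\mu)}x$ for all $\mu\in L$. For $\nu\in L$, the space $B_\nu$ has
degree $h(\nu)$, where $h:X\to\Xi$ is given by $h(\chi)=2\eta(-,\chi)$.

Choose a $\pi$-stable complement $\Xi'$ of $h(X)$ in $\Xi$. By \eqref{eq:U}, the
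$\Xi'$-component of the degree takes finitely many values. By Lemma \ref{lem:inner}, it
equals $c_i-c_j$ on $e_iBe_j$ for an equivariant family $c_i\in\Xi'$. Replace $z_\mu$ by
$z_\mu\sum_ie^{-c_i(\mu)}e_i$. Then all degrees lie in $h(X)$.

If $\nu\in L$ and $\eta(\nu,-)=0$, it follows that $z_\nu$ is central. Then $z_\nu$ is a
scalar and $\nu=0$. So $\eta$ is nondegenerate and $h$ is injective. Transporting the
grading to $X$ along $h$, we obtain a toral grading that satisfies \eqref{eq:read}.
\end{proof}

\begin{prop}\label{prop:toral}
If $Z(B)=\kk$, then $B\simeq B(\Ga,\psi,T,\eta)$ for a datum with $K=\Ga T$.
\end{prop}
\begin{proof}
Take the grading, the frame and the form of Lemma \ref{lem:read}, and put $B'=B(-\eta)$.
By \eqref{eq:read}, the $z_\mu$ are central in $B'$. By \eqref{eq:U} and Lemma
\ref{lem:finite}, we have $B'\simeq\Ind_\Ga^K\End W$ for some pair $(\Ga,\psi)$.
Condition (iii) of Definition \ref{def:datum} holds because $\Ga(\kk)\subseteq K(\kk)$.

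The degrees that occur in $B$ generate, together with $X(T)$, the character group of a
torus $S$ with an isogeny $S\to T$. The grading is an action of $S$ on $B'$ that commutes
with $K^0$. An element of degree $0$ in $Z(B')=\Oc(K/\Ga)$ is central in $B$, so
\begin{equation}\label{eq:inv}
\Oc(K/\Ga)^S=\kk .
\end{equation}
Since $S$ is connected, so is $K/\Ga$. Thus $K/\Ga=K^0/\Ga_1$ with $\Ga_1=\Ga\cap K^0$.

For $s\in S$ with image $t\in T\subseteq K$, let $\theta(s)$ be the automorphism
$s^{-1}\circ t$ of $B'$. This is an action of $S$, and
$\theta(s)g\theta(s)^{-1}=tgt^{-1}$ for $g\in K^0$. It fixes all $z_\mu$, and $Z(B')$ is
finite over the algebra that they generate. So its orbits on $K/\Ga$ are points. In
particular $\theta(s)$ fixes the base point and induces an automorphism $a(s)$ of the fiber
$\End W$. It follows that $t$ normalizes the stabilizer $\Ga_1$, hence $\Ga^0$, and that
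$(t,a(s))$ satisfies \eqref{eq:pairs} for all $\gamma\in\Ga_1$. This gives condition (iv).
Moreover, $S$ acts on $K^0/\Ga_1$ by right translation through $T$. The scheme
$K^0/\Ga_1T$ is finite, so \eqref{eq:inv} gives $K^0=\Ga_1T$ and $K=\Ga T$.

It remains to compare our grading of $B'$ with the one used to define
$B(\Ga,\psi,T,\eta)$. Since $s^{-1}=\theta(s)\circ t^{-1}$ commutes with $K^0$, it acts on
$\Ind_{\Ga_1}^{K^0}\End W$ by $(s^{-1}f)(x)=a(s)\cdot f(xt)$. The pairs $(t,a(s))$ lie in
$\mathcal N$, so they commute with the central torus $T'$. Hence the two gradings commute,
and $B=B'(\eta)\simeq B(\Ga,\psi,T,\eta)$ by Lemma \ref{lem:deform}$(b)$.
\end{proof}

\section{On cocycles over general linear groups}\label{sec:gl}
Let $V$ be the vector representation of $\GL_n$. For a representation $M$ of a group
scheme, the \emph{Frobenius twist} $M^{[j]}$ is obtained by raising the matrix
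coefficients of $M$ to the power $p^j$.

\subsection{Cocycles defined over a finite field}
We state the next lemma in the generality needed for Theorem \ref{thm:central}.

\begin{lema}\label{lem:frob}
Let $\kk=\Fb$. Let $A$ be a Hopf algebra, finitely generated as an algebra, and
$\iota:\Oc(\GL_n)\to A$ a Hopf algebra map with central image. Let $\sigma$ be a cocycle
on $A$ whose pullback along $\iota$ is defined over a finite field. Then there are a finite
subgroup $\Ga_0\subseteq\GL_n$ and a colinear algebra map
$\Oc(\GL_n/\Ga_0)\to{}_\sigma A$ whose image is central and contained in the image of
$\iota$.
\end{lema}
\begin{proof}
Put $B={}_\sigma A$. For a comodule $M$ with a basis, let $t_M$ be its matrix of
coefficients, and $u_M$ the same matrix regarded over $B$. Then $u_M$ is invertible, and the
coaction sends it to the matrix product $(u_M\ot1)(1\ot t_M)$. Choose a comodule $Y$ such
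that the entries of $t_Y$ generate $A$. Then the entries of $u_Y$ generate $B$.

Write $\sigma_{M,N}$ and $R_{M,N}$ for the scalar matrices obtained by evaluating $\sigma$
and $R=\sigma_{21}*\sigma^{-1}$ on $t_M\ot t_N$. If $M$ and $N$ come from $\GL_n$, their
coefficients are central in $A$. With each matrix acting in its own tensor factors, we get
\begin{equation}\label{eq:rtt}
u_Mu_Yu_M^{-1}=R_{Y,M}u_Y,\qquad
R_{Y,M\ot N}=\sigma_{M,N}^{-1}R_{Y,N}R_{Y,M}\sigma_{M,N}.
\end{equation}
Choose $\F_q$ containing the entries of $R_{Y,V}$ and such that the pullback of $\sigma$ is
defined over $\F_q$. By \eqref{eq:rtt}, all $R_{Y,V^{\ot d}}$ have entries in $\F_q$. The
coefficients of $V^{[j]}$ are among those of $V^{\ot p^j}$. So the matrices
$R_{Y,V^{[j]}}$ also have entries in $\F_q$, and they all have the same size. Hence two of
them are equal, say for $i<j$.

By \eqref{eq:rtt}, the matrix $a=u_{V^{[i]}}^{-1}u_{V^{[j]}}$ commutes with the generators of
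$B$, so its entries are central. The coaction sends $a$ to
$(1\ot t_{V^{[i]}}^{-1})(a\ot1)(1\ot t_{V^{[j]}})$. Thus $a$ defines a colinear algebra map
$\Oc(\GL_n)\to Z(B)$, where $\GL_n$ acts on itself by
$$x\cdot g=\mathrm{Fr}^i(g)^{-1}\,x\,\mathrm{Fr}^j(g)$$
and $\mathrm{Fr}$ raises the entries to the power $p$. By Lang's theorem this action is
transitive. So this variety is $\GL_n/\Ga_0$, where the stabilizer $\Ga_0$ has dimension $0$.
\end{proof}

Taking $A=\Oc(\GL_n)$ and applying Lemma \ref{lem:descent}, we obtain the following.

\begin{cor}\label{cor:fq}
A cocycle on $\Oc(\GL_n)$ defined over a finite field is gauge equivalent over $\Fb$ to a
cocycle inflated from a finite subgroup.\qed
\end{cor}

\subsection{Specialization}
We use the following facts on tilting modules for $\GL_n$, which hold over any field of
characteristic $p$. See \cite{Do}, \cite[Ch. II.E]{J} and, for the generators in (T1),
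\cite[\S4]{BEEO}. Let $\mathcal T$ be the full subcategory whose objects are the tensor
products of the modules $\Lambda^1V,\dots,\Lambda^nV=\det$ and $\det^{-1}$.
\begin{enumerate}
\item[(T1)] As a linear monoidal category, $\mathcal T$ is generated by finitely many
morphisms defined over $\F_p$: the products and coproducts of the exterior algebra, the
flips, and the isomorphisms between $\det\ot\det^{-1}$ and the unit.
\item[(T2)] The tilting modules are the summands of direct sums of objects of $\mathcal T$.
Their split Grothendieck ring is the character ring.
\item[(T3)] The bounded homotopy category of tilting modules is monoidally equivalent to
$D^b(\Rep\GL_n)$. Likewise, the bounded derived category of polynomial modules of degree
$d$ is the bounded homotopy category of the tilting ones among them. These are the summands
of direct sums of tensor products of exterior powers of total degree $d$.
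\item[(T4)] The Steinberg modules $\mathrm{St}_j$ are tilting. For every $M$, the module
$M\ot\mathrm{St}_j$ is tilting for large $j$.
\end{enumerate}
The use of (T3) and (T4) to extend monoidal functors is taken from \cite{CEH}. Proving the
Noetherian property by reduction to a finite field goes back to \cite{ATV}.

\begin{lema}\label{lem:noeth}
For any cocycle $\sigma$ on $\Oc(\GL_n)$, the algebra $H=\Oc(\GL_n)^\sigma$ is spanned over
$\kk$ by a left and right Noetherian subring $H_0$.
\end{lema}
\begin{proof}
Let $F$ be the fiber functor of $\sigma$, and choose bases in the spaces $F(\Lambda^iV)$ and
$F(\det^{-1})$. By (T1), the images of all morphisms of $\mathcal T$ over $\F_p$ have entries
in one finitely generated subring of $\kk$. Let $D$ be its localization at a maximal ideal,
$\mathfrak m$ the maximal ideal of $D$, and $\F_q=D/\mathfrak m$. We get a monoidal functor
$F_D$ from $\mathcal T$ to free $D$-modules. By (T2), its reduction modulo $\mathfrak m$
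extends to a monoidal functor $\bar F$ on tilting modules over $\F_q$. It preserves
dimensions, since it does so on generators of the character ring.

By (T3), $\bar F$ extends to a triangulated monoidal functor from $D^b(\Rep\GL_n)$ to the
derived category of vector spaces. For a module $M$ and large $j$, the complex
$\bar F(M)\ot\bar F(\mathrm{St}_j)$ has cohomology only in degree $0$, by (T4). As
$\bar F(\mathrm{St}_j)\ne0$, the same holds for $\bar F(M)$. So $\bar F$ is a
dimension-preserving fiber functor over $\F_q$, and it is given by a cocycle $\bar\sigma$.

Let $\mathcal A_d$ be the $D$-module generated by bilinear symbols $[\varphi,v]$, where
$v\in F_D(M)$, $\varphi\in F_D(M)^*$ and $M$ is a tensor product of exterior powers of total
degree $d$, with relations $[\varphi,F_D(f)v]=[\varphi F_D(f),v]$ for all morphisms $f$. It is
finitely generated. The tensor product makes $\mathcal A=\bigoplus_{d\ge0}\mathcal A_d$ a
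graded $D$-algebra.

The dual of $\mathcal A_d/\mathfrak m\mathcal A_d$ is the algebra of endomorphisms of $\bar F$
on polynomial tilting modules of degree $d$. By (T3), such an endomorphism extends uniquely
to all polynomial modules of degree $d$. Hence $\mathcal A/\mathfrak m\mathcal A$ is the
deformation $\Oc(\mathrm{Mat}_n)^{\bar\sigma}$ of the bialgebra of functions on matrices. By
Corollary \ref{cor:fq}, over $\Fb$ we may assume that $\bar\sigma$ is inflated from a finite
subgroup $\Ga$. Then multiplication by elements of $\Oc(\mathrm{Mat}_n)^{\Ga\times\Ga}$ is
not deformed. So the algebra is finite over a finitely generated central subalgebra, and
$\mathcal A/\mathfrak m\mathcal A$ is Noetherian.

The associated graded ring of $\mathcal A$ for the $\mathfrak m$-adic filtration is a
quotient of a polynomial ring over $\mathcal A/\mathfrak m\mathcal A$, so it is Noetherian. If
two graded one-sided ideals $I\subseteq I'$ of $\mathcal A$ have the same associated graded
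ideal, then $I'_d\subseteq\bigcap_i(I_d+\mathfrak m^i\mathcal A_d)=I_d$ by Krull's theorem.
Thus $\mathcal A$ satisfies the ascending chain condition on graded one-sided ideals, and
hence is Noetherian.

Matrix coefficients give a ring map $\mathcal A\to H$ whose image spans
$\Oc(\mathrm{Mat}_n)^\sigma$. The group-like element $\det$ normalizes this image, because the
flips $\det\ot M\simeq M\ot\det$ are morphisms of $\mathcal T$. The localization of the image
at the powers of $\det$ is the required ring $H_0$.
\end{proof}

\subsection{The possible supports}
The next lemma is an elementary version of Stafford's finiteness results for links between
prime ideals of Noetherian rings \cite{St}.

\begin{lema}\label{lem:links}
Let $H=\Oc(\GL_n)^\sigma$ and $d\ge1$. Then $\sum_S\dim\Ext^1_H(\kk,S)<\infty$, where $S$
runs over the simple $H$-modules of dimension $d$.
\end{lema}
\begin{proof}
Each term is finite because $H$ is finitely generated. We show that only finitely many are
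nonzero. For $d>1$, let $c$ be a multilinear central polynomial for $d\times d$ matrices
with coefficients in $\F_p$ \cite[\S1.4]{R}. Its values on such matrices are scalar and not
all zero, and it vanishes on smaller matrices. For $d=1$, let $c(x)=x$.

Let $J$ be the ideal of $H$ generated by the commutators $[c(h_1,\dots,h_m),h]$. It
annihilates $\kk$ and all modules of dimension $d$. By multilinearity, $J$ is spanned by the
analogous ideal of the ring $H_0$ of Lemma \ref{lem:noeth}. So $J$ is finitely generated as a
right ideal, and the left module $J/JH^+$ is finite dimensional, where $H^+=\ker\varepsilon$.

Let $0\to S\to N\to\kk\to0$ be a nonsplit extension, with $S\not\simeq\kk$ simple of
dimension $d$. Some value of $c$ acts on $S$ and on $\kk$ by different scalars. If $JN=0$,
this value is an endomorphism of $N$ and splits the extension. Hence $JN\ne0$. Let $v\in N$
lift $1\in\kk$. Since $JS=0$ and $H^+v\subseteq S$, the rule $x\mapsto xv$ defines a nonzero
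module map $J/JH^+\to S$. A finite dimensional module has only finitely many simple quotients
up to isomorphism, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:support}
Let $K$ be the support of a cocycle on $\Oc(G)$. Then $K^0_{\red}$ is a torus.
\end{theorem}
\begin{proof}
Embed $G$ in $\GL_n$. Then $\Oc(G)^\sigma$ is a quotient of $\Oc(\GL_n)^\sigma$. By Lemmas
\ref{lem:support} and \ref{lem:links},
\begin{equation}\label{eq:H1}
\sum_{S\text{ simple},\ \dim S\le d}\dim H^1(K,S)<\infty\qquad\text{for all }d.
\end{equation}
This property passes to quotients of $K$. Dividing by a Frobenius kernel changes
$K^0_{\red}$ only by an isogeny, so we may assume that $K$ is smooth.

The property also passes to $K^0$. Indeed, $H^1(K^0,S)=H^1(K,\Ind_{K^0}^KS)$ and the induced
modules have bounded dimension. Moreover, a given simple $K$-module is a composition factor
of $\Ind_{K^0}^KS$ for only finitely many simple $S$, as one sees by restricting to $K^0$. So
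we may assume that $K$ is smooth and connected.

Suppose that $K$ is not a torus. By Nagata's theorem, a smooth connected linearly reductive
group in characteristic $p$ is a torus. Hence $H^1(K,S)\ne0$ for some simple $S$.

If $S$ is trivial, there is a nonzero homomorphism $f:K\to\mathbb G_a$. Its powers $f^{p^j}$
are linearly independent elements of $H^1(K,\kk)$, contrary to \eqref{eq:H1}.

Assume that $S$ is nontrivial. Submodules can be tested on $K(\kk)$, and Frobenius is an
automorphism of $\kk$. So every $S^{[j]}$ is simple and $H^1(K,S^{[j]})\ne0$. By
\eqref{eq:H1}, we have $S^{[i]}\simeq S^{[j]}$ for some $i<j$. Then the character of $S$ takes
values in $\F_{p^{j-i}}$ on $K(\kk)$, so it is constant because $K$ is connected. By Burnside's
theorem and the nondegeneracy of the trace form, $K(\kk)$ acts trivially on $S$. This is a
contradiction.
\end{proof}

\section{On cocycles over affine group schemes}\label{sec:class}

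\subsection{Classification}
For a datum in $G$, let $\sigma(\Ga,\psi,T,\eta)$ be the gauge class of cocycles on $\Oc(G)$
whose Galois object is $\Ind_{\Ga T}^GB(\Ga,\psi,T,\eta)$.

\begin{theorem}\label{thm:main}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $\kk$ of
characteristic $p>0$. The map
$$(\Ga,\psi,T,\eta)\longmapsto\sigma(\Ga,\psi,T,\eta)$$
induces a bijection from the set of $G(\kk)$-conjugacy classes of data in $G$, in the sense of
Definition \ref{def:datum}, to the set of gauge classes of Hopf $2$-cocycles on $\Oc(G)$.
Equivalently, these conjugacy classes parametrize the dimension-preserving fiber functors on
$\Rep G$ up to isomorphism.
\end{theorem}
\begin{proof}
Conjugate data give isomorphic Galois objects, so the map is well defined. By Lemma
\ref{lem:support}, the Galois object of any cocycle is $\Ind_K^GC$, with $C$ classical and
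$Z(C)=\kk$. By Theorem \ref{thm:support}, $K^0_{\red}$ is a torus. Proposition
\ref{prop:toral} then shows that $C$ comes from a datum with $K=\Ga T$. This proves
surjectivity.

Suppose that two data give the same gauge class. By Lemma \ref{lem:unique} and Remark
\ref{rmk:conj}, after conjugating one of them they have the same group $K$ and isomorphic
Galois objects for $K$. By Lemma \ref{lem:unique} again, they are conjugate.
\end{proof}

\begin{cor}\label{cor:finite}
Assume that $\kk=\Fb$, or that $G$ contains no torus of dimension $2$. Then gauge classes of
cocycles on $\Oc(G)$ correspond bijectively to conjugacy classes of pairs $(\Ga,\psi)$, with
$\Ga\subseteq G$ finite and $\psi$ nondegenerate. If $G$ is unipotent, these pairs classify
all fiber functors on $\Rep G$.
\end{cor}
\begin{proof}
A nontrivial torus carries a nondegenerate alternating form only if $\E\ne0$ and its dimension
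is at least $2$. If $G$ is unipotent, its only simple module is the trivial one, so every
fiber functor preserves dimensions.
\end{proof}

\begin{obs}
The corollary has no analogue in characteristic zero. There the cocycle
$\exp(\partial_x\ot\partial_y)$ on $\mathbb G_a^2$ has the Weyl algebra as Galois object, and
its support is the whole group. Note also that Theorem \ref{thm:main} says nothing about fiber
functors that change dimensions, since these do not come from cocycles.
\end{obs}

\subsection{Hopf algebras that are finite over a central Hopf subalgebra}
Over $\Fb$ the commutativity of the Hopf algebra can be weakened. The following theorem
applies, for instance, to enveloping algebras of finite dimensional restricted Lie algebras
and to bosonizations of function algebras of algebraic supergroups.

\begin{theorem}\label{thm:central}
Let $A$ be a Hopf algebra over $\Fb$ which is finitely generated as an algebra and is a finite
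module over a central Hopf subalgebra. Then every cocycle on $A$ is gauge equivalent to one
inflated from a finite dimensional Hopf quotient of $A$.
\end{theorem}
\begin{proof}
By the Artin--Tate lemma, the central Hopf subalgebra is $\Oc(G)$ for a subgroup
$G\subseteq\GL_n$. Let $\sigma$ be a cocycle on $A$. Invertible elements of $\Oc(G)^*$ lift to
invertible elements of $A^*$. So by Corollary \ref{cor:finite} we may assume that the
restriction of $\sigma$ to $\Oc(G)$ is inflated from a finite subgroup $\Ga$, with
$Z({}_\sigma\Oc(G))=\Oc(G/\Ga)$. Its pullback to $\Oc(\GL_n)$ is then defined over a finite
field.

Lemma \ref{lem:frob} gives an equivariant algebra map $\Oc(\GL_n/\Ga_0)\to\Oc(G/\Ga)$ whose
image is central in ${}_\sigma A$. All $G$-orbits in $\GL_n/\Ga_0$ have the same dimension, so
they are closed. Hence this image is isomorphic to $Z=\Oc(G/\Ga')$ for a finite subgroup
$\Ga'\subseteq G$.

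Regard $Z$ as a right coideal subalgebra of $\Oc(G)\subseteq A$. A Noetherian Hopf algebra is
faithfully flat over its central Hopf subalgebras \cite[Thm. 3.3]{S}, so $A$ is faithfully
flat over $Z$. The quotient $A/Z^+A=A\ot_{\Oc(G)}\Oc(\Ga')$ is a finite dimensional Hopf
algebra. By Lemma \ref{lem:descent}, the Galois object ${}_\sigma A$ is induced from it.
\end{proof}

\end{document}
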